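\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Notes on twists of fixed order of CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study the central values $L(E,\chi,1)$ of an elliptic
curve $E/\QQ$ with complex multiplication, where $\chi$ runs over the
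Dirichlet characters of a fixed order $d$.
We prove that infinitely many of them are nonzero whenever $d$ is not a
power of $2$, in particular for every odd $d>1$.
We make no assumption on $L(E,1)$, on the rank, or on the reduction of $E$.
If $d$ is a power of an odd prime which is unramified in the CM field,
we also prove the non-vanishing for a positive proportion of the
characters of prime conductor.
\end{abstract}

\section{Introduction}

A basic problem on $L$-functions is to find nonzero central values in a
given family of twists.
Let $E$ be an elliptic curve over $\QQ$ and $d \geq 3$ an integer.
One expects that $L(E,\chi,1) \neq 0$ for almost all primitive Dirichlet
characters $\chi$ of order $d$ (see David, Fearnley and Kisilevsky
\cite{DFK} for prime $d$), but in general it is not even known that there
are infinitely many such $\chi$.
Fearnley, Kisilevsky and Kuwata \cite{FKK} proved the infinitude when
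$L(E,1) \neq 0$ and $d$ is a sufficiently large prime.
Kriz and Nordentoft \cite{KN} proved it when $d \equiv 2 \pmod 4$, when
$d$ is even and $E[2]$ is irreducible, and when $d$ is odd,
$L(E,1) \neq 0$ and $E[p]$ is irreducible for some $p \mid d$.
Fischer and Nordentoft \cite{FN} obtained further results for forms with
nonzero central value.

These arguments produce many nonzero values from one nonzero value.
If $d$ is odd and $L(E,1)=0$, the problem is to find the first one.
For a curve without complex multiplication this was done in \cite{KN} for
a set of $d$ of density one, using results of Burungale, Castella, Grossi
and Skinner \cite{BCGS} and Kim \cite{Kim} on Kato's Kolyvagin system.
None of the above results applies to a CM curve with $L(E,1)=0$ and an
odd $d$.

In this paper we settle this case.
We prove that {\it for every elliptic curve $E/\QQ$ with complex
multiplication and every $d$ which is not a power of $2$, there are
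infinitely many $\chi$ of order $d$ with $L(E,\chi,1) \neq 0$}
(see Theorem \ref{Main}, and Corollary \ref{PrimeConductor} for prime
conductors).
We do not treat the powers of $2$, and we prove no new non-vanishing
for curves without complex multiplication.

By a theorem of Burungale and Tian \cite{BT}, it is enough to find twists
whose Bloch--Kato Selmer group vanishes.
For $\chi$ of $p$-power order, this group is bounded by a Selmer group of
$E[p]$ whose local conditions are changed at the primes ramified in $\chi$.
This is the method of Mazur and Rubin \cite{MR}, who reduce the dimension
one by one, using primes $q \equiv 1 \pmod p$ whose Frobenius fixes exactly
a line of $E[p]$.
If $p$ is unramified in the CM field, there is no such $q$.

We therefore leave the Selmer group of $E[p]$ as it is, and show that none
of its nonzero classes lifts one step further.
The obstruction to lifting is a bilinear form, a version of the height
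pairing of Mazur and Tate \cite{MT}, and we make it nondegenerate by
choosing the Frobenius of a single prime in a Heisenberg extension.
Governing a pairing by such an extension is an idea which goes back to
R\'edei, and it was used for the Cassels--Tate pairing of quadratic twists
by Smith \cite{Smith} and Morgan \cite{Morgan}.

In \S \ref{sec2} we construct this form for an arbitrary elliptic curve
(see Proposition \ref{OnePrime}).
In \S \ref{sec3} we turn to CM curves and prove Theorem \ref{SelmerTheorem}
on Selmer groups.
When $p$ ramifies in the CM field, $E[p]$ is reducible and we also use
descent by isogenies.
The curves $x^3+y^3=m$ at $p=3$ need a separate argument, which we give in
\S \ref{Exceptional}.
In \S \ref{sec4} we pass to $L$-values, and from prime powers to general $d$
by the method of \cite{KN}.

\section{Selmer groups of twists} \label{sec2}

\subsection{The group $X(\chi)$} \label{GroupX}

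In this section $E$ is any elliptic curve over $\QQ$.
We fix an odd prime $p$, an integer $n \geq 1$ and a primitive $p^n$-th root
of unity $\zeta$, and put $\OO=\ZZ_p[\zeta]$, $\pi=\zeta-1$.
Note that $p \in \pi^2\OO$.
We write $T=T_pE$, $M=E[p]$, and $\langle\ ,\ \rangle$ for the Weil pairing
on $M$, with $\mu_p$ written additively.
For a place $v$ we denote by $G_v$ a decomposition group.

For a character $\chi: G_{\QQ} \longrightarrow \zeta^{\ZZ}$ we put
$T_\chi=T \otimes_{\ZZ_p} \OO(\chi)$ and $V_\chi=T_\chi[1/p]$, and define
$\bar\chi \in \Hom(G_{\QQ},\FF_p)$ by
$\chi \equiv 1+\pi\bar\chi \pmod{\pi^2}$.
We have $T_\chi/\pi T_\chi=M$.

We fix a finite set $S$ of places containing $\infty$, $p$ and the bad
primes of $E$.
We call $\chi$ {\it admissible} if it is trivial on $G_v$ for all $v \in S$,
and maps the inertia group of each ramified prime onto $\zeta^{\ZZ}$.
The trivial character is admissible.
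For a finite set $\Sigma \supset S$ we put
$$F_\Sigma=\QQ(\mu_{p^n},\ \ell^{1/p^n} \mid \ell \in \Sigma,\
\ell \neq \infty).$$
This is a $p$-extension of $\QQ(\mu_p)$, it is abelian over
$\QQ(\mu_{p^n})$, and its maximal subfield abelian over $\QQ$ is
$\QQ(\mu_{p^n})$.
If a prime $q$ splits completely in $F_\Sigma$, then there are characters of
order $p^n$ and conductor $q$, and they are trivial on $G_v$ for all
$v \in \Sigma$.

Let $H^1_f(\QQ_v,T_\chi)$ be the inverse image of the subspace
$H^1_f(\QQ_v,V_\chi)$ of Bloch and Kato \cite{BK}, and let $\LL_v(\chi)$ be
its image in $H^1(\QQ_v,M)$.

\begin{Lemma} \label{Local}
Suppose that $\chi$ is admissible.\\
{\rm (1)} If $\chi$ is unramified at $v$, then $\LL_v(\chi)$ is the Kummer
image of $E(\QQ_v)/p$.\\
{\rm (2)} If $\chi$ is ramified at $q$, then
$\LL_q(\chi)=\{\bar\chi\, t \mid t \in M^{G_q}\}$.\\
In both cases this group is its own annihilator under the local Tate pairing.
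\end{Lemma}

\begin{proof}
For $v \in S$ we have
$H^1_f(\QQ_v,T_\chi)=H^1_f(\QQ_v,T)\otimes\OO$, and $H^1_f(\QQ_v,T)$ is the
$p$-adic completion of $E(\QQ_v)$ (\cite{BK} Example 3.11).
For an unramified $v \notin S$ both groups in (1) consist of the unramified
classes.
The last assertion in case (1) is Tate duality.

In case (2), $V_\chi$ has no inertia invariants, so its $G_q$-cohomology
vanishes and
$$H^1_f(\QQ_q,T_\chi)=H^1(\QQ_q,T_\chi) \simeq (V_\chi/T_\chi)^{G_q}
=(\pi^{-1}T_\chi/T_\chi)^{G_q} \simeq M^{G_q}.$$
If $\tilde t \in T$ lifts $t \in M^{G_q}$, the corresponding cocycle is
$g \mapsto (\chi(g)g\tilde t-\tilde t)/\pi$.
Since $g\tilde t-\tilde t \in pT \subset \pi^2T_\chi$, it reduces to
$\bar\chi\, t$.
The class $\bar\chi\,t$ is ramified for $t \neq 0$, so $\LL_q(\chi)$ has
dimension $\dim M^{G_q}=\frac12\dim H^1(\QQ_q,M)$.
It is isotropic because $\bar\chi\cup\bar\chi=0$.
\end{proof}

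We define
$$X(\chi)=\{a \in H^1(\QQ,M) \mid a_v \in \LL_v(\chi)
\ \mbox{for all $v$}\}.$$
Let $H(\chi)$ be the group of classes in $H^1(\QQ,T_\chi)$ which lie in
$H^1_f(\QQ_v,T_\chi)$ for all $v$.
It is finitely generated over $\OO$, and
$H(\chi)[1/p]=H^1_f(\QQ,V_\chi)$.
Since $H^1(\QQ,T_\chi)/H(\chi)$ is torsion free, reduction gives an injection
\begin{equation} \label{Injection}
H(\chi)/\pi H(\chi) \hookrightarrow X(\chi).
\end{equation}

\subsection{A bilinear form on $X(\chi)$} \label{Form}

In this subsection we fix an admissible character $\chi_0$, put
$X=X(\chi_0)$, and assume the following.
\begin{itemize}
\item[(H1)] Some element $\sigma_0 \in G_{\QQ}$ acts on $M$ as $-1$.
\item[(H2)] For every simple quotient $M'$ of $M$, the map
$X \longrightarrow H^1(\QQ,M')$ is injective.
\end{itemize}
Condition (H2) is automatic if $M$ is irreducible.

The element $\sigma_0$ fixes $\mu_p$.
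Replacing it by its prime-to-$p$ component in the procyclic group it
generates, we may assume that it is trivial on every $F_\Sigma$.
Each class in $H^1(\QQ,M)$ contains a unique cocycle vanishing at
$\sigma_0$, and in this way we regard $X$ as a space of cocycles.

For $a,b \in X$ the class of $a\cup b$ in $H^2(\QQ,\mu_p)$ is everywhere
locally trivial by Lemma \ref{Local}, hence trivial.
So we can choose continuous cochains $z_{a,b}:G_{\QQ}\longrightarrow\mu_p$,
bilinear in $(a,b)$, with $\partial z_{a,b}=a\cup b$, namely
\begin{equation} \label{Heisenberg}
z_{a,b}(gh)=z_{a,b}(g)+g\,z_{a,b}(h)-\langle a(g),g\,b(h)\rangle.
\end{equation}
We take a finite Galois extension $\Omega/\QQ$ through which $\chi_0$, the
action on $M$, all $a \in X$ and all $z_{a,b}$ factor.
Let $\Sigma$ be the union of $S$ and the set of primes ramified in $\Omega$.

Suppose that $\chi$ is any character as in \S \ref{GroupX}, and that $x$ is
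a $T_\chi$-valued cocycle on $G_{\QQ}$ or on $G_v$ whose reduction is the
cocycle $a \in X$.
Using $T_\chi/\pi^2T_\chi=M\oplus\pi M$ we write
$x \equiv a+\pi a' \pmod{\pi^2}$.
The cocycle relation gives $\partial a'=-\bar\chi\cup a$.
Therefore, for $b \in X$,
$$y(x,b)=a'\cup b-\bar\chi\cup z_{a,b}$$
is a $2$-cocycle with values in $\mu_p$.

For $a \in X$ and $v \in \Sigma$ we choose a cocycle
$x_v:G_v\longrightarrow T_{\chi_0}$ which reduces to $a$ and whose class
is in $H^1_f(\QQ_v,T_{\chi_0})$, and define
$$B(a,b)=\sum_{v\in\Sigma}\inv_v y(x_v,b) \in \FF_p.$$
Two choices of $x_v$ differ by $\pi x'$ for a cocycle $x'$ whose class is
again in $H^1_f$.
So $y(x_v,b)$ changes by the cup product of an element of $\LL_v(\chi_0)$
with $b_v$, which is zero.
Thus $B$ does not depend on the $x_v$, and is bilinear.

We fix an isomorphism of groups $u:\mu_p\longrightarrow\FF_p$.

\begin{Lemma} \label{Sigma}
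There is $\sigma\in G_{\QQ}$ which acts as $-1$ on $M$, is trivial on
$F_\Sigma$, and satisfies $a(\sigma)=0$ for all $a \in X$, such that the
form $(a,b)\mapsto B(a,b)+u(z_{a,b}(\sigma))$ on $X$ is nondegenerate.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the absolute Galois group of $\QQ(M,\mu_{p^n})$.
We first show that the evaluation homomorphism
$\Gamma\longrightarrow\Hom(X,M)$ is surjective.
Its image is a $G_{\QQ}$-submodule.
If it is proper, it is killed by a nonzero $G_{\QQ}$-map from $\Hom(X,M)$ to
a simple module $M'$, which is then a quotient of $M$.
Since complex conjugation has eigenvalues $1$ and $-1$ on $M$, the space
$\Hom_{G_{\QQ}}(M,M')$ has dimension one.
So our map is evaluation at some $a\neq0$ followed by
$M\longrightarrow M'$, and the image of $a$ in $H^1(\QQ,M')$ vanishes on
$\Gamma$.
But $H^1(G_{\QQ}/\Gamma,M')=0$, because $\sigma_0$ is central in
$G_{\QQ}/\Gamma$ and acts as $-1$.
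This contradicts (H2).

For $g,h\in\Gamma$ the commutator $\gamma=ghg^{-1}h^{-1}$ is trivial on
$F_\Sigma$, and $a(\gamma)=0$ for all $a \in X$.
By (\ref{Heisenberg}) we have
$$z_{a,b}(\gamma)=z_{a,b}(gh)-z_{a,b}(hg)
=\langle a(h),b(g)\rangle-\langle a(g),b(h)\rangle.$$
Let $e_1,\dots,e_s$ be a basis of $\Hom(X,\FF_p)$.
By the surjectivity, for any $m,m'\in M$ we can choose $g,h$ with
$a(g)=e_i(a)m$ and $a(h)=e_i(a)m'$ for all $a$.
Then $z_{a,b}(\gamma)=2e_i(a)e_i(b)\langle m',m\rangle$.
Since $p$ is odd, for any $t_1,\dots,t_s\in\FF_p$ we obtain commutators
$\gamma_i$ with $u(z_{a,b}(\gamma_i))=t_ie_i(a)e_i(b)$.

The element $\sigma=\gamma_1\cdots\gamma_s\sigma_0$ has the first three
properties.
By (\ref{Heisenberg}) the matrix of the form in question is
$B_0+{\rm diag}(t_1,\dots,t_s)$, where $B_0$ does not depend on the $t_i$.
Its determinant has degree one in each $t_i$, and the coefficient of
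$t_1\cdots t_s$ is $1$.
So it is nonzero at some point of $\FF_p^s$.
\end{proof}

\begin{Proposition} \label{OnePrime}
Assume {\rm (H1)} and {\rm (H2)}.
For every prime $q$ in a set of positive density, there is a character
$\eta$ of order $p^n$ and conductor $q$ such that $\chi_0\eta$ is
admissible and $H^1_f(\QQ,V_{\chi_0\eta})=0$.
\end{Proposition}

\begin{proof}
Take $\sigma$ as in Lemma \ref{Sigma}.
Let $q\notin\Sigma$ be a prime whose Frobenius in
$\Gal(\Omega F_\Sigma/\QQ)$ is $\sigma$ for a suitable choice of $G_q$.
Let $\eta$ have order $p^n$ and conductor $q$, and put $\chi=\chi_0\eta$.
Then $\chi$ is admissible, and $\chi=\chi_0$ on $G_v$ for $v\in\Sigma$.
Since $H^1(\QQ_q,M)=0$, Lemma \ref{Local} gives $X(\chi)=X$.

Every $b\in X$ vanishes identically on $G_q$, so $z_{a,b}$ restricts to an
unramified homomorphism $G_q\longrightarrow\mu_p$.
As $\bar\chi$ is ramified at $q$, local duality gives
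$$\inv_q(-\bar\chi\cup z_{a,b})=u'(z_{a,b}(\sigma))$$
for an isomorphism $u':\mu_p\longrightarrow\FF_p$ which depends linearly on
$\bar\eta$.
Replacing $\eta$ by a power with exponent prime to $p$, we may assume
$u'=u$.

Suppose that $H^1_f(\QQ,V_\chi)\neq0$.
By (\ref{Injection}) there is a cocycle $x$, unramified outside
$\Sigma\cup\{q\}$ and with class in $H(\chi)$, which reduces to a nonzero
$a\in X$.
For $b\in X$, the invariants of the global cocycle $y(x,b)$ vanish outside
$\Sigma\cup\{q\}$.
Those at $\Sigma$ add up to $B(a,b)$, and the one at $q$ is
$u(z_{a,b}(\sigma))$.
The reciprocity law gives $B(a,b)+u(z_{a,b}(\sigma))=0$ for all $b$, which
contradicts Lemma \ref{Sigma}.
\end{proof}

\section{Elliptic curves with complex multiplication} \label{sec3}

From now on $E/\QQ$ has complex multiplication by an order of an imaginary
quadratic field $K$, necessarily of class number one.
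Since $V_\chi$ depends only on the isogeny class of $E$, we may replace $E$
by an isogenous curve, for example by one with multiplication by $\OO_K$.
We denote by $\epsilon$ the quadratic character of $K$ and by $\omega$ the
mod $p$ cyclotomic character.

The representation $T[1/p]$ is isomorphic to its twist by $\epsilon$.
So if $M$ is reducible, with characters $\varphi$ and $\varphi'$, we have
\begin{equation} \label{Characters}
\varphi'=\varphi\epsilon, \qquad \varphi^2=\varphi'^2=\omega\epsilon.
\end{equation}

\subsection{Primes unramified in $K$}

\begin{Proposition} \label{Unramified}
Suppose that $p$ is unramified in $K$.
There is a set of primes $q\equiv1\pmod{p^n}$ of positive density such that
$H^1_f(\QQ,V_\chi)=0$ for all $\chi$ of order $p^n$ and conductor $q$.
\end{Proposition}

\begin{proof}
We have $K\cap\QQ(\mu_p)=\QQ$, so $\omega(G_K)=\FF_p^\times$.
Thus $\omega\epsilon$ is not the square of an $\FF_p^\times$-valued
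character, and $M$ is irreducible by (\ref{Characters}).
An element which fixes $\mu_p$ and is nontrivial on $K$ has trace $0$ and
determinant $1$ on $M$, so its square acts as $-1$.
Hence Proposition \ref{OnePrime} applies with $\chi_0=1$.
The characters of order $p^n$ and conductor $q$ are conjugate over $\QQ_p$,
so the vanishing for one of them implies it for all.
\end{proof}

\subsection{Primes ramified in $K$} \label{Ramified}

Now let $p$ ramify in $K$.
Then $K=\QQ(\sqrt{-p})$, $p\equiv3\pmod4$, $\epsilon=\omega^{(p-1)/2}$, and
$M$ is reducible.
We say that we are in the {\it exceptional case} if $p=3$ and $\varphi$ is
trivial on $G_K$.
We exclude this case in this subsection.
Then
\begin{equation} \label{Generic}
\varphi\neq\varphi' \quad\mbox{and}\quad
\varphi,\varphi'\notin\{1,\omega,\epsilon\}.
\end{equation}
This is clear for $p=3$.
For $p\geq7$ it follows from (\ref{Characters}), since $\omega^{(p+1)/2}$ is
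neither $1$ nor $\omega^2$.

Let $\Sigma\supset S$ be finite, and let $q$ be a prime which splits
completely in $F_\Sigma$.
We call $q$ {\it split} if its Frobenius $\Fr_q$ is trivial on $M$, and
{\it unipotent} if $\Fr_q$ acts on $M$ as a nontrivial unipotent element.

\begin{Lemma} \label{Chebotarev}
Let $U\subset H^1(\QQ,\FF_p(\varphi))$ and
$U'\subset H^1(\QQ,\FF_p(\varphi'))$ be finite subgroups.
Any two linear forms on $U$ and $U'$ are simultaneously given by
evaluation at $\Fr_q$ for infinitely many split primes $q$.
If $p\geq7$ and $M$ is not semisimple, the same holds for unipotent primes.
\end{Lemma}

\begin{proof}
Let $L_0$ be the field cut out by $\varphi$ and $\varphi'$.
Its degree is prime to $p$, so $U$ and $U'$ cut out extensions of $L_0$
with Galois groups $\Hom(U,\FF_p(\varphi))$ and $\Hom(U',\FF_p(\varphi'))$.
The fields $\QQ(M)$ and $F_\Sigma L_0$ are also $p$-extensions of $L_0$
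which are Galois over $\QQ$.
On the chief factors of their Galois groups over $L_0$, the group $G_{\QQ}$
acts by $\epsilon$, and by $1$ or $\omega$, respectively.
By (\ref{Generic}) the first two extensions and $\QQ(M)F_\Sigma$ are
linearly disjoint over $L_0$.
If $p\geq7$, then $\epsilon\neq1,\omega$, and all four are linearly
disjoint.
We conclude by the Chebotarev density theorem.
\end{proof}

Let $\Phi\subset M$ be a $G_{\QQ}$-stable line and $\chi$ an admissible
character.
Let $A_\Phi(\chi)\subset H^1(\QQ,\Phi)$ and
$A'_\Phi(\chi)\subset H^1(\QQ,M/\Phi)$ be the Selmer groups defined by the
inverse images and the images of the $\LL_v(\chi)$, respectively.
By Lemma \ref{Local} these local conditions are exact annihilators of each
other, and the sequence
\begin{equation} \label{Isogeny}
A_\Phi(\chi)\longrightarrow X(\chi)\longrightarrow A'_\Phi(\chi)
\end{equation}
is exact.
We put $\delta_\Phi(\chi)=\dim A_\Phi(\chi)-\dim A'_\Phi(\chi)$.
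For $\chi=1$ the two groups are the Selmer groups of the isogeny
$E\longrightarrow E/\Phi$ and of its dual.
So $\delta_\Phi(1)$ changes sign when we pass to the dual isogeny.

\begin{Lemma} \label{Killing}
Let $\chi_0$ be admissible and unramified outside $\Sigma$.
Let $Q=Q_s\cup Q_u$ be the union of a finite set $Q_s$ of split primes and a
finite set $Q_u$ of unipotent primes.
Put $\chi=\chi_0\prod_{q\in Q}\eta_q$, where $\eta_q$ has order $p^n$ and
conductor $q$.\\
{\rm (1)} We have $\delta_\Phi(\chi)=\delta_\Phi(\chi_0)+\#Q_u$.\\
{\rm (2)} If evaluation at the Frobenius elements gives a surjection
$A'_\Phi(\chi_0)\longrightarrow\FF_p^{Q}$ and an injection
$A_\Phi(\chi_0)\longrightarrow\FF_p^{Q_s}$, then $A_\Phi(\chi)=0$.
\end{Lemma}

\begin{proof}
The local conditions for $\chi$ and $\chi_0$ agree outside $Q$.
For $q\in Q$ the space $H^1(\QQ_q,\Phi)$ has dimension $2$, and the condition
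for $\chi_0$ is the unramified line.
By Lemma \ref{Local}, the condition for $\chi$ is the ramified line
$\bar\chi\,\Phi$ if $q\in Q_s$.
If $q\in Q_u$, the condition on $M/\Phi$ is zero, so the condition on $\Phi$
is the whole space.
Now (1) follows from the formula of Greenberg and Wiles
(\cite{NSW} Theorem 8.7.9).

Let $a\in A_\Phi(\chi)$.
By the reciprocity law $\sum_{q\in Q}\inv_q(a\cup b)=0$ for all
$b\in A'_\Phi(\chi_0)$.
By the surjectivity, $a_q$ is orthogonal to the unramified classes for each
$q\in Q$, so it is unramified.
Thus $a\in A_\Phi(\chi_0)$, and $a_q=0$ for $q\in Q_s$.
The injectivity gives $a=0$.
\end{proof}

\begin{Proposition} \label{RamifiedProp}
If $p$ ramifies in $K$ and we are not in the exceptional case, there is an
admissible $\chi\neq1$ with $H^1_f(\QQ,V_\chi)=0$.
\end{Proposition}

\begin{proof}
We first suppose $p\geq7$.
We take $E$ with multiplication by $\OO_K$ and $\Phi=E[\sqrt{-p}]$.
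The curve $E/\Phi$ also has multiplication by $\OO_K$, so exchanging the two
curves if necessary, we may assume $\delta_\Phi(1)\leq0$.
The field $K(M)$ contains the ray class field of $K$ modulo $p$, which has
degree $p(p-1)/2$.
Hence $M$ is not semisimple.

Let $\chi_0$ be a character of order $p^n$ whose conductor $q_0$ is a split
prime for the set $S$, and put $\Sigma=S\cup\{q_0\}$.
By Lemma \ref{Killing} (1), $r=\dim A_\Phi(\chi_0)$ is at most
$r'=\dim A'_\Phi(\chi_0)$.
By Lemma \ref{Chebotarev} we can choose $r$ split primes and $r'-r$
unipotent primes such that both maps in Lemma \ref{Killing} (2) are
bijective.
The resulting $\chi$ satisfies $A_\Phi(\chi)=0$ and $\delta_\Phi(\chi)=0$.
So $X(\chi)=0$ by (\ref{Isogeny}), and we conclude by (\ref{Injection}).

Next, suppose $p=3$.
We may assume that $\delta_\Phi(1)\leq0$ for {\it every} stable line $\Phi$.
In fact, if no curve in the isogeny class had this property, there would be
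an infinite chain of $3$-isogenies, each with $\delta>0$.
None of them would be dual to the preceding one, so the chain would define a
stable line in $T[1/3]$, which is irreducible.

Let $r$ be the maximum of $\dim A_\Phi(1)$ over the stable lines.
We claim that there are $r$ split primes satisfying the hypothesis of
Lemma \ref{Killing} (2), with $\chi_0=1$, for all stable lines at once.
If there is only one stable line, this follows from Lemma \ref{Chebotarev}
and $\delta_\Phi(1)\leq0$.
Otherwise $M=\Phi_1\oplus\Phi_2$, and by definition
$$A_{\Phi_1}(1)\subset A'_{\Phi_2}(1)\subset H^1(\QQ,\Phi_1), \qquad
A_{\Phi_2}(1)\subset A'_{\Phi_1}(1)\subset H^1(\QQ,\Phi_2).$$
These inclusions and $\delta_{\Phi_i}(1)\leq0$ show that both middle groups
have dimension at least $r$.
Each of them therefore has a surjection onto $\FF_3^r$ which is injective on
the displayed subgroup, and Lemma \ref{Chebotarev} gives the claim.

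We obtain an admissible character, which we now call $\chi_0$, with
$A_\Phi(\chi_0)=0$ for all $\Phi$.
It satisfies (H2) by (\ref{Isogeny}).
There is $g\in G_K$ with $\varphi(g)=\varphi'(g)=-1$, and $g^3$ acts on $M$
as $-1$.
So (H1) holds, and Proposition \ref{OnePrime} completes the proof.
\end{proof}

\subsection{The exceptional case} \label{Exceptional}

In this subsection $p=3$, $K=\QQ(\zeta_3)$, $E$ has multiplication by
$\OO_K$, and $\varphi$ is trivial on $G_K$.
Both (H1) and (\ref{Generic}) fail.
We use instead the descent by $\sqrt{-3}$ over $K$, as in Cassels
\cite{Cassels}.

Put $\OO_1=\ZZ_3[\zeta_3]\subset\OO$ and $\pi_1=\zeta_3-1$.
The module $T$ is free of rank one over $\OO_1$, and $G_K$ acts on it by a
character $\psi\equiv1\pmod{\pi_1}$.
We define $\kappa\in H^1(K,\FF_3)=\Hom(G_K,\FF_3)$ by
$\psi\equiv1+\pi_1\kappa\pmod{\pi_1^2}$.

Let $\chi:G_{\QQ}\longrightarrow\zeta^{\ZZ}$ be trivial on $G_v$ for all
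$v\in S$.
Then $V_\chi$ is induced from the character $\psi\chi$ of $G_K$.
We define $Y(\chi)\subset H^1(K,\FF_3)$ to be the Selmer group whose local
conditions are the reductions of the groups $H^1_f(K_w,\OO(\psi\chi))$.
The analogue of (\ref{Injection}) holds.
The $\pi$-torsion of $H^1(K,\OO(\psi\chi))$ has dimension one, and is spanned
by the cocycle $(\psi\chi-1)/\pi$.
So Shapiro's lemma gives
\begin{equation} \label{YBound}
\dim_{\OO[1/3]}H^1_f(\QQ,V_\chi)\leq\dim Y(\chi)-1.
\end{equation}
The local conditions are found as in Lemma \ref{Local}.
\begin{itemize}
\item Above $S$ they are the Kummer images for the endomorphism $\sqrt{-3}$.
They are independent of $\chi$, and complex conjugation permutes them.
They are isotropic for the cup product, since the dual of $\sqrt{-3}$ is
$-\sqrt{-3}$.
\item At the other places where $\chi$ is unramified, they consist of the
unramified classes.
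\item At a place where $\chi$ maps inertia onto $\zeta^{\ZZ}$, the condition
is the line spanned by $(\psi\chi-1)/\pi$ mod $\pi$, which is isotropic.
\end{itemize}
If $\chi(G_w)\subset\mu_3$, the condition at $w$ can be computed with $\OO_1$
in place of $\OO$, because $\OO$ is free over $\OO_1$.

Complex conjugation decomposes $H^1(K,\FF_3)$.
The plus part is $\Hom(G_{\QQ},\FF_3)$, and the minus part consists of the
Kummer classes $k_x$ of the elements $x\in\QQ^\times$.
Since $\bar\pi_1\equiv-\pi_1\pmod{\pi_1^2}$, the class $\kappa\in Y(1)$ is in
the minus part.

Let ${\mathfrak q}$ be a prime of $K$ above a prime $q\equiv1\pmod3$.
The cubic subfield of $\QQ_q(\mu_q)$ is $\QQ_q(q^{1/3})$.
So there is a unique $\theta_{\mathfrak q}\in\Hom(G_{\QQ},\FF_3)$ of
conductor $q$ which agrees with $k_q$ on $G_{\mathfrak q}$.
For a prime $\ell\neq q$, the reciprocity law over $\QQ$ for
$\theta_{\mathfrak q}\cup\ell$ and the skew-symmetry of the Hilbert symbol
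at $q$ give
\begin{equation} \label{Cubic}
\theta_{\mathfrak q}(\Fr_\ell)=k_\ell(\Fr_{\mathfrak q}).
\end{equation}

\begin{Proposition} \label{CubicProp}
Suppose that $n=1$ and $\kappa\neq0$.
There is an admissible $\chi\neq1$ such that $Y(\chi)$ is spanned by
$\bar\chi+\kappa$.
\end{Proposition}

\begin{proof}
Let $\Omega_S$ be the maximal abelian extension of $K$ of exponent $3$
unramified outside $S$.
Let $h$ be the sum of $\dim H^1(K_w,\FF_3)$ over the places $w$ above $S$.
We choose generators $f_1,\dots,f_r$ of $\Gal(\Omega_S/K)$ such that
$$r\geq3h, \qquad \kappa(f_j)\neq0 \ \mbox{for all $j$}, \qquad
f_1\cdots f_r=1.$$
For example, we can list every element outside the kernel of $\kappa$
exactly $3h$ times.

We will use primes ${\mathfrak q}_j$ of degree one, lying above distinct
primes $q_j\notin S$, with Frobenius $f_j$ in $\Gal(\Omega_S/K)$.
For such primes we write $\theta_j=\theta_{{\mathfrak q}_j}$ and
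$k_j=k_{q_j}$.
We lift $f_j$ to a Frobenius element of $G_{{\mathfrak q}_j}$ with
$\theta_j(f_j)=k_j(f_j)=0$.
We define $\chi$ by $\bar\chi=\sum_j\theta_j$.
It is admissible by (\ref{Cubic}) and the relation $f_1\cdots f_r=1$ in
$\Gal(\Omega_S/K)$.
For $i\neq j$, using (\ref{Cubic}), we put
$$m_{ij}=\theta_i(f_j)=k_j(f_i).$$
The numbers $m_{ij}$ can be prescribed arbitrarily.
In fact, $\theta_i+k_i$ and $\theta_i-k_i$ are ramified outside $S$ exactly
at ${\mathfrak q}_i$ and at $\bar{\mathfrak q}_i$, respectively.
So when we choose ${\mathfrak q}_j$ by the Chebotarev density theorem, we can
prescribe $\theta_i(f_j)$ and $k_i(f_j)$ for all $i<j$, together with the
Frobenius in $\Gal(\Omega_S/K)$.
We define a matrix $\Lambda$ by
$$(\Lambda s)_j=\sum_{i\neq j}m_{ij}(s_i-s_j) \qquad (s\in\FF_3^r).$$
Then $\Lambda$ can be any matrix which kills $\one=(1,\dots,1)$.

A class in $H^1(K,\FF_3)$ unramified outside $S$ and the $q_j$ is uniquely
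written as $y^++y^-$ with
$$y^+=a+\sum_js_j\theta_j, \qquad y^-=b+\sum_jt_jk_j,$$
where $a$ and $b$ are unramified outside $S$ and lie in the plus and minus
parts, respectively.
It satisfies the conditions above $S$ if and only if both $y^+$ and $y^-$ do.
Let $R^+$ and $R^-$ be the spaces of pairs $(a,s)$ and $(b,t)$ for which this
holds, and let $W^+$, $W^-$ be their projections to $\FF_3^r$.
Each $W^{\pm}$ has codimension at most $h$.
We have $(0,\one)\in R^+$ and $(\kappa,0)\in R^-$.

These four spaces do not depend on the choice of the ${\mathfrak q}_j$.
Indeed, for a prime $\ell\in S$, the restriction of $\theta_j$ to $G_\ell$ is
determined by $f_j|_{\Omega_S}$ through (\ref{Cubic}).
Also, the class of $q_j$ in $\ZZ_\ell^\times/(\ZZ_\ell^\times)^3$ is
determined by the values at $f_j$ of the cubic characters of $\ell$-power
conductor.

We write $a(f)=(a(f_j))_j\in\FF_3^r$, and use a dot for the standard scalar
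product.
For $(a,s)\in R^+$ and $(b,t)\in R^-$ we apply the reciprocity law over $\QQ$
to $y^+\in H^1(\QQ,\FF_3)$ and $y^-\in H^1(\QQ,\mu_3)$.
The terms at $S$ vanish by isotropy, and we get
$\sum_j(t_jy^+(f_j)-s_jy^-(f_j))=0$.
The terms containing the $m_{ij}$ cancel, so
\begin{equation} \label{C0}
t\cdot a(f)=s\cdot b(f).
\end{equation}
This common value depends only on $(s,t)$, and defines a bilinear form $C_0$
on $W^+\times W^-$ with $C_0(\one,t)=0$.
Hence, by choosing $\Lambda$, we can make
$$C(s,t)=C_0(s,t)+t\cdot\Lambda s$$
equal to any given bilinear form on $(W^+/\FF_3\one)\times W^-$.

Suppose now that $y^++y^-\in Y(\chi)$.
The conditions at ${\mathfrak q}_j$ and $\bar{\mathfrak q}_j$ say that, on
$G_{{\mathfrak q}_j}$, the class $y^+\pm y^-$ is a multiple of
$\bar\chi\pm\kappa$.
Comparing the restrictions to inertia, we get
$y^+=s_j\bar\chi+t_j\kappa$ and $y^-=t_j\bar\chi+s_j\kappa$ on
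$G_{{\mathfrak q}_j}$.
Put $D={\rm diag}(\kappa(f_1),\dots,\kappa(f_r))$.
Evaluating at the $f_j$, we obtain
\begin{equation} \label{System}
a(f)+\Lambda s=Dt, \qquad b(f)+\Lambda^{\top}t=Ds.
\end{equation}
We take the scalar products of these equations with $t'\in W^-$ and
$s'\in W^+$, respectively.
By (\ref{C0}), $(s,t)$ lies in the radical of the symmetric form
\begin{equation} \label{Symmetric}
C(s,t')+C(s',t)-s\cdot Ds'-t\cdot Dt'
\end{equation}
on $W^+\oplus W^-$.
Applying (\ref{C0}) to $(\kappa,0)$ gives $s'\cdot D\one=0$ for
$s'\in W^+$, so this form descends to $(W^+/\FF_3\one)\oplus W^-$.

We now choose $C$.
Since $D$ is invertible, the forms which it induces on $W^+/\FF_3\one$ and on
$W^-$ have radicals of dimension at most $h$, and ranks at least
$r-2h\geq h$.
We take an orthogonal basis of each space.
We match every isotropic basis vector of either space with a non-isotropic
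basis vector of the other, using no vector twice.
Let $C$ be $1$ on the matched pairs and $0$ on all other pairs of basis
vectors.
Then the form (\ref{Symmetric}) on $(W^+/\FF_3\one)\oplus W^-$ is an
orthogonal sum of nondegenerate lines and of planes with matrix
$\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$.
So it is nondegenerate.

For primes ${\mathfrak q}_j$ which realize this $C$, every element of
$Y(\chi)$ has $s\in\FF_3\one$ and $t=0$.
Subtracting a multiple of $\bar\chi+\kappa\in Y(\chi)$, we may assume
$s=t=0$.
Then (\ref{System}) gives $a(f)=b(f)=0$.
Since the $f_j$ generate $\Gal(\Omega_S/K)$, we get $a=b=0$.
\end{proof}

The next lemma deals both with the case $\kappa=0$ and with the case
$n\geq2$.

\begin{Lemma} \label{StepUp}
Let $\chi_0$ be a character of order dividing $3$ which is trivial on $G_v$
for $v \in S$ and unramified outside a finite set $\Sigma\supset S$.
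Suppose that $Y(\chi_0)$ is spanned by one class $\alpha$, and that
$\psi\chi_0\equiv1\pmod{\pi^2}$.
Let $q$ be a prime which splits completely in $F_\Sigma$, such that
$\alpha$ is nonzero on the Frobenius of both primes
${\mathfrak q},\bar{\mathfrak q}$ of $K$ above $q$.
If $\eta$ has order $3^n$ and conductor $q$, then $Y(\chi_0\eta)$ is spanned
by $\bar\eta$.
\end{Lemma}

\begin{proof}
The local conditions for $\chi_0\eta$ and $\chi_0$ agree outside $q$.
At ${\mathfrak q}$ and $\bar{\mathfrak q}$ the condition for $\chi_0\eta$ is
spanned by $\bar\eta$.
In particular $\bar\eta\in Y(\chi_0\eta)$.
Let $y\in Y(\chi_0\eta)$.
Subtracting a multiple of $\bar\eta$, we may assume $y_{\mathfrak q}=0$.
In the reciprocity law for $y\cup\alpha$, all terms outside
$\bar{\mathfrak q}$ vanish.
At $\bar{\mathfrak q}$ the ramified class $\bar\eta$ pairs nontrivially with
the nonzero unramified class $\alpha$, so $y_{\bar{\mathfrak q}}=0$.
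Thus $y\in Y(\chi_0)=\FF_3\alpha$, and $y_{\mathfrak q}=0$ gives $y=0$.
\end{proof}

Suppose that $\kappa=0$, namely $\psi\equiv1\pmod3$.
The character of the Fermat cubic $x^3+y^3+z^3=0$ satisfies the same
congruence, because its nine flexes are defined over $K$.
The two characters differ by a character with values in $\mu_6$, and $\mu_6$
injects into $(\OO_K/3)^\times$, so they are equal.
Thus $Y(1)$ is the $\sqrt{-3}$-Selmer group of the Fermat cubic.
It is nonzero by (\ref{YBound}), and stable under complex conjugation.
Its elements are unramified outside $3$, so it lies in the span of $k_3$ and
of a class $\alpha\in\Hom(G_{\QQ},\FF_3)$ of conductor $9$.
The class $k_3$ corresponds to the torsor $x^3+3y^3+9z^3=0$, which has no
point over $\QQ_3(\zeta_3)$, as we see by comparing valuations.
Hence $Y(1)=\FF_3\alpha$.
We apply Lemma \ref{StepUp} with $n=1$, $\chi_0=1$ and a prime
$q\not\equiv1\pmod9$, which exists because $\mu_9\not\subset F_S$ when $n=1$.
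This shows that the conclusion of Proposition \ref{CubicProp} also holds for
$\kappa=0$.

We can now prove the main theorem of this section, for all $K$ and all odd
$p$.

\begin{Theorem} \label{SelmerTheorem}
Let $E/\QQ$ be an elliptic curve with complex multiplication, $p$ an odd
prime, $n\geq1$, and $S$ a finite set of primes.
There is a character $\chi$ of order $p^n$, unramified at $S$, such that
$H^1_f(\QQ,V_\chi)=0$.
\end{Theorem}

\begin{proof}
We enlarge $S$ so that it is as in \S \ref{GroupX}.
Outside the exceptional case we use Propositions \ref{Unramified} and
\ref{RamifiedProp}.
In the exceptional case we have found a cubic character $\chi_0$, trivial on
$G_v$ for $v \in S$, such that $Y(\chi_0)$ is spanned by
$\alpha=\bar\chi_0+\kappa$, where $\bar\chi_0$ is formed with respect to
$\pi_1$.
By (\ref{YBound}) this settles the case $n=1$.

Suppose $n\geq2$.
Then $\pi_1\in\pi^3\OO$, so $\psi\chi_0\equiv1\pmod{\pi^2}$.
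Let $\Sigma$ be the union of $S$ and the set of primes ramified in $\chi_0$.
The cubic field of $\chi_0$ is not contained in $\QQ(\mu_{3^n})$, so it is
not contained in $F_\Sigma$.
Hence there is a prime $q$ which splits completely in $F_\Sigma$ and has
$\chi_0(\Fr_q)\neq1$.
Since $\kappa$ is the Kummer class of a rational $S$-unit, it vanishes on the
Frobenius elements above $q$, so $\alpha$ does not.
Lemma \ref{StepUp} and (\ref{YBound}) complete the proof.
\end{proof}

\section{Central values} \label{sec4}

Let $f=\sum a_me^{2\pi imz}$ be the newform attached to $E$ and $N$ its
level.
For a primitive Dirichlet character $\chi$ of conductor prime to $N$, the
function $L(E,\chi,s)=\sum a_m\chi(m)m^{-s}$ is the $L$-function of the CM
newform $f\otimes\chi$.
We use the following theorem of Burungale and Tian (\cite{BT} Theorem 3.1).

\begin{Theorem} \label{Converse}
Let $g\in S_k(\Gamma_1(N'))$ be a CM newform of even weight, $\lambda$ any
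finite prime of its Hecke field, and $V_\lambda(g)$ the associated Galois
representation.
If $H^1_f(\QQ,V_\lambda(g)(k/2))=0$, then $L(g,k/2)\neq0$.
\end{Theorem}

Let $\chi$ have order $p^n$ and conductor prime to $N$, and take
$g=f\otimes\chi$ and $\lambda\mid p$.
After extension of scalars, $V_\lambda(g)(1)$ is $V_{\chi'}$ for a conjugate
$\chi'$ of $\chi$ over $\QQ_p$.
The dimension of $H^1_f(\QQ,V_{\chi'})$ is the same for all conjugates, so
\begin{equation} \label{Implication}
H^1_f(\QQ,V_\chi)=0 \ \Longrightarrow\ L(E,\chi,1)\neq0.
\end{equation}
Proposition \ref{Unramified} therefore gives the following.

\begin{Corollary} \label{PrimeConductor}
Let $p$ be an odd prime unramified in $K$, and $n\geq1$.
There is a set of primes $q\equiv1\pmod{p^n}$ of positive density such that
$L(E,\chi,1)\neq0$ for all $\chi$ of order $p^n$ and conductor $q$.
\end{Corollary}

It remains to bring in the other prime factors of $d$.
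The next lemma is a qualitative form of the propagation argument of Kriz and
Nordentoft \cite{KN}.
We include a proof, since it is short.

\begin{Lemma} \label{Propagation}
Let $\rho\neq1$ be a primitive character of conductor $m$ with
$L(E,\rho,1)\neq0$.
Let $\ell$ be a prime which does not divide the order of $\rho$, let
$k\geq1$, and let $N_1$ be a multiple of $N\ell$ which is prime to $m$.
Then there is a character $\eta$ of order $\ell^k$ and conductor prime to
$N_1m$ such that $L(E,\rho\eta,1)\neq0$.
\end{Lemma}

\begin{proof}
For $x\in\QQ$ put $[x]=\int_x^{i\infty}f(z)\,dz$.
By the theorem of Manin and Drinfeld, these numbers generate a finitely
generated $\ZZ[\rho]$-module ${\mathcal M}\subset{\mathbb C}$.
For a character $\xi$ modulo $c$ we put
$$P_c(\xi)=\sum_{a\in(\ZZ/c\ZZ)^\times}\xi(a)^{-1}[a/c].$$
If $\xi$ is primitive, $P_c(\xi)$ is $L(E,\xi,1)$ times a nonzero constant.
For any $\xi$ and any prime $q\nmid Nc$, the Hecke relation gives
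\begin{equation} \label{Norm}
P_{cq}(\xi)=(a_q-\xi(q)-\xi(q)^{-1})P_c(\xi)
\end{equation}
(see \cite{MT} \S 1).

The character $\rho$ is ramified at a prime which is unramified in
$\QQ(E[\ell],\mu_{\ell^k})$.
So infinitely many primes $q\nmid N_1m$ split completely in this field and
satisfy $\rho(q)\neq1$.
For these $q$ the element
$$a_q-\rho(q)-\rho(q)^{-1}\equiv(1-\rho(q))(1-\rho(q)^{-1})\pmod\ell$$
is a unit of $\ZZ_{(\ell)}[\rho]$, because the order of $\rho$ is prime to
$\ell$.

Let $Q$ be a product of $r$ distinct such primes, and
$\Delta\simeq(\ZZ/\ell^k\ZZ)^r$ the maximal quotient of $(\ZZ/Q\ZZ)^\times$
of exponent $\ell^k$.
There is a function $\nu:\Delta\longrightarrow{\mathcal M}$ such that
$P_{mQ}(\rho\eta)=\sum_{g\in\Delta}\nu(g)\eta(g)^{-1}$ for all characters
$\eta$ of $\Delta$.
The characters of order $\ell^k$ are exactly those which are nontrivial on
$\Delta[\ell]$.
Suppose that $L(E,\rho\eta,1)=0$ for all of them.
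Then $P_{mQ}(\rho\eta)=0$ for these $\eta$ by (\ref{Norm}), so $\nu$ is
constant on the cosets of $\Delta[\ell]$.
Thus $P_{mQ}(\rho)\in\ell^r{\mathcal M}$, and (\ref{Norm}) gives
$P_m(\rho)\in\ell^r({\mathcal M}\otimes\ZZ_{(\ell)})$.
Since $P_m(\rho)\neq0$, this is impossible for large $r$.
\end{proof}

\begin{Theorem} \label{Main}
Let $E/\QQ$ be an elliptic curve with complex multiplication, and $d \geq 3$
an integer which is not a power of $2$.
Then there are infinitely many primitive Dirichlet characters $\chi$ of
order $d$ such that $L(E,\chi,1)\neq0$.
\end{Theorem}

\begin{proof}
Let $N_1$ be any positive multiple of $Nd$.
It suffices to find such a $\chi$ with conductor prime to $N_1$.
Write $d=p^nd_0$ with $p$ an odd prime, $n\geq1$ and $p\nmid d_0$.
By Theorem \ref{SelmerTheorem} and (\ref{Implication}), there is a character
of order $p^n$ and conductor prime to $N_1$ with nonzero central value.
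We then apply Lemma \ref{Propagation} once for each prime power exactly
dividing $d_0$.
\end{proof}

\begin{Remark}
\begin{rm}
(1) Theorem \ref{Main} applies, for example, to the cubic characters for all
the curves $y^2=x^3-m^2x$ and $x^3+y^3=m$, whatever their ranks are.
In the cases covered by \cite{KN} and \cite{FN}, those papers also give lower
bounds for the number of characters.
We give such a bound only in the situation of Corollary
\ref{PrimeConductor}.\\
(2) For $d=2^k\geq4$, Theorem 1.1 in \cite{KN} covers the curves with
$E[2]$ irreducible.
Our argument uses an odd prime factor of $d$, and says nothing about the
remaining curves.\\
(3) Proposition \ref{OnePrime} does not use complex multiplication.
So the conclusion of Corollary \ref{PrimeConductor} would hold for any
$E/\QQ$ with $E[p]$ irreducible and satisfying (H1), if (\ref{Implication})
were known for its twists.
That implication follows from Kato's main conjecture for the forms
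$f\otimes\chi$ (see the remark after Theorem 3.1 in \cite{BT}).
\end{rm}
\end{Remark}

\end{document}
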